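\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Level sets of the entropy of $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kraaikamp, Schmidt and Steiner proved that the entropy $h(\alpha)$ of Nakada's $\alpha$-continued fraction map is continuous in~$\alpha$, and asked which parameters have equal entropy. We prove a sharp converse to continuity. For $N\ge3$ we have $h(\alpha)<h(1/N)<h(\beta)$ whenever $0<\alpha<1/N<\beta\le(\sqrt5-1)/2$. Between $1/(N+1)$ and $1/N$, the largest diameter of a level set of $h$ is $(\sqrt{2\log N}+O(1))/N^4$, and the largest decrease of $h$ is asymptotic to $\pi^2/(3N^4\log N)$. We also solve a problem of Nakada: exactly one parameter below~$1$, namely $\alpha=0.143\ldots$, gives the entropy of the Gauss map.
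\end{abstract}

\maketitle

\section{Introduction}

In 1981, Nakada \cite{Nak81} introduced the $\alpha$-continued fraction maps $T_\alpha$ and computed their entropy $h(\alpha)$ for $1/2\le\alpha\le1$. Moussa, Cassa and Marmi \cite{MCM99} extended the computation to $\alpha\ge\sqrt2-1$. For smaller parameters, the experiments of Luzzi and Marmi \cite{LM08} indicated that $h$ is not monotone. Nakada and Natsui \cite{NN08} confirmed this: every neighborhood of $0$ contains intervals on which $h$ increases, intervals on which it decreases, and intervals on which it is constant.

Kraaikamp, Schmidt and Steiner \cite{KSS12} proved that $h$ is continuous on $(0,1]$ and constant on $[g^2,g]$, where $g=(\sqrt5-1)/2$. Tiozzo \cite{Tio14} obtained local H\"older continuity with every exponent below~$1/2$. Carminati and Tiozzo \cite{CT12,CT13} described the matching intervals, on each of which $h$ is monotone, and classified the plateaux and the local monotonic behavior. In particular, there is a set of Hausdorff dimension one near each point of which all three kinds of behavior occur.

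These results say little about the order of the values at two separate parameters. Three of the problems that close \cite{KSS12} are of this global kind: to show that $h$ is maximal on $[g^2,g]$; to find all $\alpha$ with $h(\alpha)=h(1)$, a question due to Nakada; and to determine the sets of parameters with equal entropy. Nakada \cite{Nak22} solved the first, by proving that $h(\alpha)<h(g)$ for $\alpha<g^2$.

We solve the second problem. For the third, we locate the level sets and find the exact asymptotic size of the largest ones. The continuity theorem says that close parameters have close entropies. We show that, on $(0,g]$, equal entropies force the parameters to be very close: $h(\alpha)<h(\beta)$ as soon as $\beta-\alpha$ exceeds $\alpha^4(\sqrt{2\log(1/\alpha)}+C)$. This is optimal apart from the value of the constant~$C$. Precise statements are in Section~\ref{s:results}.

\subsection*{Our approach}
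We write $1/h(\alpha)-1/h(\beta)$, for arbitrary $\alpha<\beta$, as an integral over $[\alpha,\beta]$ of an alternating sum of regular partial quotients against a positive weight. This extends a local formula of \cite{NN08}; see also \cite[Theorem~6]{KSS12}. The alternating sum is essentially the matching index of \cite{CT12,CT13}. The weight comes from the parity of a hitting time for the natural extension of the Gauss map. Dajani, Kraaikamp and Sanderson \cite{DKS} used this parity to describe a natural extension of~$T_\alpha$.

The alternating sum is unbounded in both directions, so everything depends on cancellation. We show that its primitive is almost symmetric about~$1/2$. After folding at~$1/2$, a device familiar from the Brjuno function \cite{MMY97}, the primitive satisfies a contracting functional equation. We deduce that it has constant sign, and we find its modulus of continuity with the correct second-order term.

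\subsection*{Outline}
Sections~\ref{s:notation} and~\ref{s:results} contain the notation and the results. The comparison formula is proved in Section~\ref{s:comparison}, and the primitive is introduced in Section~\ref{s:primitive}. Section~\ref{s:cut} treats the points $1/N$, and Section~\ref{s:gauss} treats Nakada's problem. The finer estimates of Section~\ref{s:modulus} give the size of the level sets in Section~\ref{s:level}. We close with some open questions.

\section{Basic notions and notation}\label{s:notation}

\subsection*{The maps and their entropy}
For $0<\alpha\le1$, the map $T_\alpha$ acts on $[\alpha-1,\alpha]$ by
\[
T_\alpha(x)=|1/x|-\big\lfloor|1/x|+1-\alpha\big\rfloor,\qquad T_\alpha(0)=0.
\]
It has a unique absolutely continuous invariant probability measure $\nu_\alpha$, and its entropy is given by Rohlin's formula $h(\alpha)=\int\log|T_\alpha'|\,d\nu_\alpha$; see \cite{LM08}. We mostly work with
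\[
A(\alpha):=\frac{\pi^2}{6\,h(\alpha)}\,,
\]
which is the measure of the natural extension domain by \cite[Theorem~2]{KSS12}. We use the following known facts. The function $A$ is continuous on $(0,1]$ and equals $\log(1+g)$ on $[g^2,g]$ \cite[Theorems~3 and~4]{KSS12}. It equals $\log(1+\alpha)$ on $[g,1]$ \cite{Nak81}.

\subsection*{Regular continued fractions}
Let $G=T_1$ be the Gauss map, $a(x)=\lfloor1/x\rfloor$ and $\rho(x)=1/(1+x)$. Put $\varphi_k(x)=1/(k+x)$. For a word $w=w_1\cdots w_k$ of positive integers, put $\varphi_w=\varphi_{w_1}\circ\cdots\circ\varphi_{w_k}$; the empty word gives the identity. For $x\in[0,1]$, set
\[
\LL f(x)=\sum_{k\ge1}|\varphi_k'(x)|\,f(\varphi_k(x)),\qquad \LL_\alpha f=\LL(\one_{[\alpha,1]}f).
\]
Then $\LL\rho=\rho$. The numbers $y=[0;w_k,\dots,w_1,\dots]$ form an interval $Q_w$, and
\begin{equation}\label{e:cyl}
\int_{Q_w}\frac{dy}{(1+xy)^2}=|\varphi_w'(x)|\,\rho(\varphi_w(x)),\qquad |Q_w|\le q(w)^{-2},
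\end{equation}
where $q(w)$ is the denominator of $\varphi_w(0)$ and $|\cdot|$ is Lebesgue measure. For fixed $M$, the measure of the set of numbers whose first $k$ partial quotients are at most $M$ decays exponentially in~$k$. A \emph{cylinder} is an interval $(1/(k+1),1/k)$. We ignore null sets in integrals.

\subsection*{Alternating sums}
Let $c_\alpha=1$ on $[0,\alpha)$ and $c_\alpha=a$ on $[\alpha,1]$. With $m\ge0$ minimal such that $G^mx<\alpha$, put
\[
C_\alpha(x):=\sum_{k=0}^m(-1)^kc_\alpha(G^kx),\qquad j_\alpha(x):=a(x)-1-C_\alpha(Gx).
\]
Thus
\begin{equation}\label{e:C}
C_\alpha=1\ \text{ on }[0,\alpha),\qquad C_\alpha=a-C_\alpha\circ G\ \text{ on }[\alpha,1].
\end{equation}
Since $c_\alpha$ is bounded and $m$ has exponential tails, $C_\alpha$ is integrable.

\subsection*{Fibers}
Given $x\in[0,1]$ and $y=[0;y_1,y_2,\dots]$, let $x_0=x$ and $x_k=1/(y_k+x_{k-1})$. The \emph{fiber} $\Lambda_\alpha(x)$ is the set of $y$ for which the least $k\ge1$ with $x_k<\alpha$ is odd. We set
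\[
u_\alpha(x):=\int_{\Lambda_\alpha(x)}\frac{dy}{(1+xy)^2}\,.
\]
For $\alpha=1/N$ and $0<x\le1$, the fiber does not depend on~$x$. It consists of the $y$ whose first partial quotient that is at least $N$ has odd index.

\section{Results}\label{s:results}

Our first theorem, proved in Section~\ref{s:cut}, shows that the oscillations of the entropy never cross a point~$1/N$.

\begin{Thm}\label{t:cut}
Let $N\ge3$ be an integer. If $0<\alpha<1/N<\beta\le g$, then
\[
h(\alpha)<h(1/N)<h(\beta).
\]
\end{Thm}

The condition $N\ge3$ is necessary, because $h$ is constant near $1/2$. As $h$ is strictly decreasing on $[g,1]$, a level set has at most one point in $(g,1]$. By Theorem~\ref{t:cut}, its part in $(0,g]$ is a single point $1/N$, or lies in one interval $(1/(N+1),1/N)$ with $N\ge3$, or lies in $(1/3,g]$.

The main theorem measures, both horizontally and vertically, how far $h$ is from being increasing inside these intervals. It is proved in Section~\ref{s:level}.

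\begin{Thm}\label{t:level}
As $N\to\infty$, with maxima taken over $\frac1{N+1}\le\alpha\le\beta\le\frac1N$, we have
\begin{align*}
\max\{\beta-\alpha\mid h(\alpha)=h(\beta)\}&=\frac{\sqrt{2\log N}+O(1)}{N^4}\,,\\
\max\big(h(\alpha)-h(\beta)\big)&=\frac{\pi^2}{3N^4\log N}\Big(1+O\Big(\frac1{\log N}\Big)\Big).
\end{align*}
Moreover, there is a constant $C$ such that, for all $0<\alpha<\beta\le g$,
\[
\beta-\alpha\ge\alpha^4\Big(\sqrt{2\log(1/\alpha)}+C\Big)\quad\text{implies}\quad h(\alpha)<h(\beta).
\]
\end{Thm}

Finally, in Section~\ref{s:gauss} we determine the level set of the Gauss map.

\begin{Thm}\label{t:gauss}
There is exactly one $\alpha_*\in(0,1)$ with $h(\alpha_*)=h(1)$. It is the unique solution in $(0.143,\,0.144)$ of
\[
2\,U(\alpha_*)^5=\prod_{k=1}^6U(1/k),\qquad\text{where}\quad U(x)=\prod_{w\in\{1,\dots,6\}^*}\frac{1+\varphi_w(x)}{1+\varphi_w(0)}\,.
\]
We have $h(\alpha)<h(1)$ for $\alpha<\alpha_*$, and $h(\alpha)>h(1)$ for $\alpha_*<\alpha<1$.
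\end{Thm}

\section{A comparison formula}\label{s:comparison}

We begin with the properties of the fibers.

\begin{Lem}\label{l:fibers}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item We have $u_\alpha=\sum_{k\ge0}(-\LL_\alpha)^k\rho$, with uniform convergence. Hence $u_\alpha+\LL_\alpha u_\alpha=\rho$.
\item If $x\le x'$, then $\Lambda_\alpha(x)\subset\Lambda_\alpha(x')$ up to a null set.
\item We have $|\Lambda_\alpha(0)|=\frac12$, and $\frac12(1+x)^{-2}\le u_\alpha(x)\le\rho(x)$.
\item As $\alpha\to0$, we have $|\Lambda_\alpha(x)|=\frac12+O(\alpha^2)$ uniformly in~$x$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{e:cyl}, $\LL_\alpha^k\rho(x)$ is the integral of $(1+xy)^{-2}$ over the set of $y$ with $x_1,\dots,x_k\ge\alpha$. These sets are nested, and their measures decay exponentially. The alternating sum of their indicator functions is that of $\Lambda_\alpha(x)$. This proves~(1).

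When $x$ increases, $x_k$ decreases for odd $k$ and increases for even~$k$. So if the first index with $x_k<\alpha$ is odd, it stays odd. This proves~(2).

Evaluating (1) at $0$ and at $1$ gives
\[
u_\alpha(0)=1-\sum_{1\le k\le1/\alpha}\frac{u_\alpha(1/k)}{k^2}\,,\qquad
u_\alpha(1)=\frac12-\sum_{2\le k\le1/\alpha}\frac{u_\alpha(1/k)}{k^2}\,.
\]
Hence $|\Lambda_\alpha(0)|=u_\alpha(0)=1/2$, and (3) follows from~(2).

If $y\in\Lambda_\alpha(1)\setminus\Lambda_\alpha(0)$, then $\alpha\in\varphi_w([0,1])$ for some nonempty word $w=y_k\cdots y_1$. Thus $y\in Q_w$ for an initial block $w$ of one of the at most two regular expansions of~$\alpha$. Along such an expansion, $q(w)$ is at least $1/\alpha-1$ and at least doubles every two steps. Now \eqref{e:cyl} gives~(4).
\end{proof}

\begin{Prop}\label{p:A}
For $\alpha\in(0,1]$, we have $A(\alpha)=\int_0^1c_\alpha u_\alpha\,dx=\int_0^1C_\alpha\,\rho\,dx$. In particular, $A(\alpha)=\frac12\log(1/\alpha)+O(1)$ as $\alpha\to0$.
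\end{Prop}

\begin{proof}
For irrational $x\in(0,1)$, put $p(x)=x$ and $S(x)=Gx$ if $x<\alpha$. Put $p(x)=x-1$ and $S(x)=G^2x$ if $x\ge\alpha$. We claim that
\[
T_\alpha^{c_\alpha(x)}(p(x))=p(S(x)).
\]
This is clear for $x<\alpha$. For $x\ge\alpha$, use $1/(1-x)=1+x/(1-x)$. If $a(x)\ge2$, then $x/(1-x)\in[\alpha,1)$ arises from $x$ by lowering the first partial quotient by one, and $T_\alpha(p(x))=p(x/(1-x))$. If $a(x)=1$, then $x/(1-x)=1/Gx$ and $T_\alpha(p(x))=p(G^2x)$. The claim follows.

The density $u=u_\alpha$ is $S$-invariant, since the transfer operator of $S$ sends it to
\[
(\LL u-\LL_\alpha u)+\LL\LL_\alpha u=\LL\rho-\LL_\alpha u=u.
\]
Therefore
\[
\mu:=\sum_{k\ge0}(T_\alpha^k\circ p)_*\big(\one_{\{c_\alpha>k\}}\,u\,dx\big)
\]
is an absolutely continuous $T_\alpha$-invariant measure, of mass $\int c_\alpha u$. It is thus a multiple of~$\nu_\alpha$. By the chain rule,
\[
\int\log|T_\alpha'|\,d\mu=\int\log|S'|\,u=\int\log|G'|\,(u+\LL_\alpha u)=\int\log|G'|\,\rho=\frac{\pi^2}6\,.
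\]
Rohlin's formula gives $A(\alpha)=\int c_\alpha u$. By \eqref{e:C}, we have $c_\alpha=C_\alpha+\one_{[\alpha,1]}\,C_\alpha\circ G$, so $\int c_\alpha u=\int C_\alpha(u+\LL_\alpha u)=\int C_\alpha\rho$.

The last statement follows from $u_\alpha(x)=\frac12+O(x+\alpha^2)$, $\int c_\alpha=\log(1/\alpha)+O(1)$ and $xc_\alpha(x)\le1$.
\end{proof}

For an interval $I$ and $y\in[0,1]$, put
\[
J_\beta(I,y):=\int_I\frac{j_\beta(x)}{(1+xy)^2}\,dx.
\]

\begin{Prop}\label{p:compare}
For $0<\alpha<\beta\le1$, we have
\[
A(\alpha)-A(\beta)=\int_\alpha^\beta j_\beta\,u_\alpha\,dx=\int_0^1J_\beta(I_y,y)\,dy,
\]
where $I_y=\{x\in[\alpha,\beta]\mid y\in\Lambda_\alpha(x)\}$. For almost every $y$, the set $I_y$ is empty or an interval with right endpoint~$\beta$.
\end{Prop}

\begin{proof}
We have
\[
A(\beta)=\int C_\beta\,(u_\alpha+\LL_\alpha u_\alpha)=\int\big(C_\beta+\one_{[\alpha,1]}\,C_\beta\circ G\big)\,u_\alpha.
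\]
By \eqref{e:C}, the last bracket equals $c_\alpha$ outside $[\alpha,\beta)$, and $1+C_\beta\circ G=c_\alpha-j_\beta$ on $[\alpha,\beta)$. The rest follows from Fubini's theorem and Lemma~\ref{l:fibers}(2).
\end{proof}

\section{The primitive of the alternating sum}\label{s:primitive}

Fix $\beta\le1/3$, and put
\[
n:=1+1/\beta\ge4,\qquad E:=C_\beta-1,\qquad j:=j_\beta=a-2-E\circ G.
\]
By \eqref{e:C}, $E=0$ on $[0,\beta)$ and $E=j$ on $[\beta,1]$. If $I$ lies in the $k$th cylinder, the substitution $x=1/(k+s)$ gives
\begin{equation}\label{e:J}
J_\beta(I,y)=\int_{G(I)}\frac{k-2-E(s)}{(k+s+y)^2}\,ds.
\end{equation}
We therefore study the functions
\[
Y(s):=-\int_s^1E(t)\,dt\quad(0\le s\le1),\qquad K(x):=Y(1-x)\quad(0\le x\le\tfrac12).
\]

\begin{Lem}\label{l:fold}
We have $K(0)=0$, $K'=1$ on $(0,1/n)$, and $K'=j$ on $(1/n,1/2)$. For $s\le1/2$, we have $Y(s)=K(\max\{s,\beta\})$.
\end{Lem}

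\begin{proof}
Let $x<1/2$ and $x'=G(1-x)=x/(1-x)$. Then $K'(x)=-E(1-x)=C_\beta(x')$. If $x<1/n$, then $x'<\beta$ and $C_\beta(x')=1$. Otherwise, $a(x')=a(x)-1$ and $Gx'=Gx$ give $C_\beta(x')=j(x)$. For the last statement, note that $Y(1/2)=K(1/2)$, that $Y'=j=K'$ on $(\beta,1/2)$, and that $Y'=0$ on $(0,\beta)$.
\end{proof}

In particular, $Y$ and $K$ have the same range. On each cylinder, the derivative of $x^2Y(Gx)$ is $2xY(Gx)-E(Gx)$. At $1/k$, the function $x^2Y(Gx)$ jumps from $Y(0)/k^2$ to~$0$. Hence, for $0<x_1<x_2\le1/2$,
\begin{equation}\label{e:main}
\begin{split}
\int_{x_1}^{x_2}j\,dx=\int_{x_1}^{x_2}(a-2)\,dx&+x_2^2\,Y(Gx_2)+Y(0)\sum_{x_1<1/k<x_2}\frac1{k^2}\\
&-x_1^2\,Y(G^+x_1)-\int_{x_1}^{x_2}2x\,Y(Gx)\,dx,
\end{split}
\end{equation}
where $G^+$ denotes the limit of $G$ from the right. Put
\[
H(x):=\frac1n+\int_{1/n}^x(a-2)\,dt\quad(\tfrac1n\le x\le\tfrac12),\qquad H_0:=H(\tfrac12).
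\]

\begin{Lem}\label{l:positive}
We have $0\le K\le3H_0\le n/4$.
\end{Lem}

\begin{proof}
As a function of $n$, the number $H_0$ equals $1/3$ at $n=4$, and its derivative is $(\lfloor n\rfloor-3)/n^2\le1/12$. Thus $H_0\le n/12$. The function $H$ is nondecreasing and concave. The inequality $3H_0x^2\le H(x)$ holds at $x=1/n$ and at $x=1/2$, and hence on $[1/n,1/2]$.

Let $K_+=\max K$ and $K_-=\max(-K)$; both are nonnegative. For $x\le1/2$, we have $x^2+\sum_{1/k<x}k^{-2}\le\sum_{k\ge2}k^{-2}<2/3$. So \eqref{e:main} with $x_1=1/n$ gives
\[
-\tfrac23K_--K_+x^2\le K(x)-H(x)\le\tfrac23K_++K_-x^2\qquad(\tfrac1n\le x\le\tfrac12).
\]
On $[0,1/n]$ we have $0\le K\le H_0$. The upper bound therefore yields $K_+\le3H_0+\frac34K_-$. The lower bound then yields
\[
-K(x)\le\big(\tfrac23+\tfrac3{16}\big)K_-+3H_0x^2-H(x)\le\tfrac{41}{48}K_-.
\]
Hence $K_-=0$ and $K_+\le3H_0$.
\end{proof}

From now on, we use without comment that $Y\ge0$. In particular, the last two terms in \eqref{e:main} are nonpositive.

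\section{The entropy at the points $1/N$}\label{s:cut}

We compare $A(1/N)$ with the values on its two sides separately.

\begin{Lem}\label{l:right}
Let $N\ge3$, $\alpha=1/(N+1)$ and $\alpha<\beta\le1/N$. Then
\[
A(\alpha)-A(\beta)\ge\Big(N-2-\frac{N+2}{2N}\Big)\int_\alpha^\beta u_\alpha\,dx>0.
\]
\end{Lem}

\begin{proof}
Fix $y$, and let $t=1/\beta-N$ and $\omega(s)=(N+s+y)^{-2}$. Then $|\omega'|\le2\omega/N$, and $Y\le(N+2)/4$ by Lemma~\ref{l:positive}. Thus
\[
-\int_t^1E\,\omega=Y(t)\,\omega(t)-\int_t^1Y\,|\omega'|\ge-\frac{N+2}{2N}\int_t^1\omega.
\]
By \eqref{e:J}, $J_\beta([\alpha,\beta],y)$ is at least $N-2-\frac{N+2}{2N}$ times $\int_\alpha^\beta(1+xy)^{-2}\,dx$. The fiber $\Lambda_\alpha(x)$ does not depend on $x$, so we can integrate over it and apply Proposition~\ref{p:compare}.
\end{proof}

\begin{Lem}\label{l:left}
If $N\ge3$ and $0<\alpha<1/N$, then $A(\alpha)>A(1/N)$.
\end{Lem}

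\begin{proof}
Let $\beta=1/N$, so that $n=N+1$. We claim that
\begin{equation}\label{e:Z}
Z(t):=\int_0^tE\,ds<(N-2)\,t\qquad(0<t\le1).
\end{equation}
Granting this, integration by parts gives $\int_0^t(k-2-E)\,\omega>0$ for all $k\ge N$ and all positive decreasing~$\omega$. By \eqref{e:J}, $J_\beta([x,\beta],y)$ is a sum of such integrals for each $x<\beta$. The lemma then follows from Proposition~\ref{p:compare}, since $I_y=[\alpha,\beta]$ on a set of measure at least~$1/2$.

For $t\le\beta$, we have $Z(t)=0$. The interval $(1/n,\beta)$ is a cylinder, so \eqref{e:main} and Lemma~\ref{l:positive} give
\begin{equation}\label{e:49}
K(x)\le H(\beta)+\frac n4\beta^2=\frac{2(N-1)}{N(N+1)}+\frac{N+1}{4N^2}\le\frac49\qquad(x\le\beta).
\end{equation}
In particular, $Y(0)\le4/9$. For $\beta<t\le1/2$, equation \eqref{e:main} now yields
\[
(N-2)t-Z(t)\ge\frac{N-2}N-\frac49\sum_{k=3}^{N-1}\frac1{k^2}-D(t),\qquad D(t):=\frac{N+1}4\,t^2-\int_\beta^t(N-a)\,dx.
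\]
For $N=3$, the right side is at least $\frac13-\frac14$. Let $N\ge4$. Since $\sum_{k\ge3}k^{-2}<0.4$, the first two terms together exceed $0.32$, and it suffices to show that $D(t)\le5/16$. For $t\le2/N$, we have $D(t)\le(N+1)/N^2\le5/16$. For $2/N\le t\le1/2$, we use $a\le N/2$ on $[2/N,t]$ and get $D(t)\le\frac{N+1}4t^2-\frac N2t+1$. This convex function takes the values $(N+1)/N^2$ and $(17-3N)/16$ at the endpoints, and both are at most $5/16$.

Finally, let $t>1/2$, so that $Z(t)=K(1-t)-K(\beta)$. If $1-t\ge\beta$, this equals $Z(1-t)$. Otherwise, it is at most $4/9$ by \eqref{e:49}. In both cases, \eqref{e:Z} holds.
\end{proof}

\begin{Lem}\label{l:third}
If $1/3<\beta\le g$, then $A(\beta)<A(1/3)$.
\end{Lem}

\begin{proof}
Let first $\beta\le0.366$ and $1/3<x<\beta$. Then $Gx>1/\beta-2>0.7$ and $G^2x<(3\beta-1)/(1-2\beta)<\beta$. So $C_\beta(Gx)=0$ and $j_\beta(x)=1$, and Proposition~\ref{p:compare} applies.

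Next, $C_{1/2}(s)$ equals $0$ if the expansion of $s$ starts with an odd number of ones, that is, if $s>g$. It equals $1$ otherwise. Thus $j_{1/2}$ is $1$ on $(1/3,g^2)$ and $0$ on $(g^2,1/2)$, and
\[
A(\alpha)=A(\tfrac12)+\int_\alpha^{g^2}u_\alpha\,dx\qquad(\tfrac13\le\alpha\le g^2).
\]
By Lemma~\ref{l:fibers}(3), the integral exceeds $0.013$ for $\alpha=1/3$, and is less than $0.012$ for $\alpha\ge0.366$. Since $A=A(1/2)$ on $[g^2,g]$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:cut}}]
Lemma~\ref{l:left} gives $A(\alpha)>A(1/N)$. It also shows that $A(1/M)\le A(1/N)$ for $3\le M\le N$. Let $M\le N$ be the least integer $M\ge3$ with $1/M<\beta$. Then $A(\beta)<A(1/M)$, by Lemma~\ref{l:right} if $M\ge4$ and by Lemma~\ref{l:third} if $M=3$. Hence $A(\beta)<A(1/N)$.
\end{proof}

\section{The parameters with the entropy of the Gauss map}\label{s:gauss}

We have $A(1)=\log2=0.693147\ldots$. The value at $1/7$ is only slightly larger. The next lemma is the one place where a numerical computation is needed; it involves finitely many explicit rational numbers.

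\begin{Lem}\label{l:seventh}
We have $0.0008<A(1/7)-\log2<0.0021$.
\end{Lem}

\begin{proof}
Let $\Lambda$ be the common fiber $\Lambda_{1/7}(x)$, $0<x\le1$. We have $c_{1/7}=\sum_{k=1}^6\one_{(0,1/k]}-5\cdot\one_{(0,1/7)}$. So Proposition~\ref{p:A} gives
\[
A(\tfrac17)=\int_\Lambda P(y)\,dy,\qquad P(y):=\sum_{k=1}^6\frac1{k+y}-\frac5{7+y}\,.
\]
A number $y$ lies outside $\Lambda$ exactly when $a(y)\le6$ and $Gy\in\Lambda$. Hence $\int_\Lambda\LL_{1/7}f=\int_{[0,1]\setminus\Lambda}f$ for continuous $f$, and
\[
A(\tfrac17)=\int_0^1f\,dy+\int_\Lambda R\,dy,\qquad R:=P-f-\LL_{1/7}f.
\]
We choose
\[
f(y)=\sum_{m=0}^4f_m\,y^m=0.7861-0.139\,y-0.153\,y^2+0.159\,y^3-0.054\,y^4,
\]
for which $\int_0^1f=0.69455$. Put $S_m=\sum_{k=1}^6(k+\frac12)^{-m}$. On $(0,1]$ we have $R(y)=\sum_{i\ge0}r_i\,(\frac12-y)^i$, where
\[
r_i=S_{i+1}-5\Big(\frac2{15}\Big)^{i+1}-\sum_{m=0}^4f_m\bigg(\binom{i+m+1}iS_{i+m+2}+(-1)^i\binom mi2^{i-m}\bigg).
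\]
With an error less than $1$ in each entry, the first coefficients are
\[
\begin{array}{c|rrrrrrrrr}
i&0&1&2&3&4&5&6&7&8\\\hline
10^5\,r_i&-1&-1&-26&28&-81&-4260&-2641&-1049&373
\end{array}
\]
For $i\ge9$, the terms containing $\binom mi$ vanish. Since $S_{m+1}\le\frac23S_m$, each remaining term is nonincreasing in absolute value for $i\ge9$. At $i=9$, the positive terms sum to $0.496\ldots$ and the negative ones to $-0.480\ldots$. Thus $|r_i|<1/2$ for all $i\ge9$, and
\[
\int_0^1|R|\,dy\le\sum_{i\ge0}\frac{|r_i|}{2^i(i+1)}<0.00037+0.0002<0.0006.
\]
So $|A(1/7)-0.69455|<0.0006$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:gauss}}]
Write $u=u_{1/7}$. By Lemmas~\ref{l:left} and~\ref{l:seventh}, $A>\log2$ on $(0,1/7]$.

Let $1/7<x<\beta\le0.145$. Then $Gx>0.89$ and $G^2x<1/7$, so $j_\beta(x)=5$. Hence
\begin{equation}\label{e:branch}
A(\beta)=A(\tfrac17)-5\int_{1/7}^\beta u\,dx\qquad(\tfrac17\le\beta\le0.145),
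\end{equation}
which is strictly decreasing. On this interval, $0.38<u<1$ by Lemma~\ref{l:fibers}(3). The subtracted term is therefore less than $0.0008$ at $\beta=0.143$, and more than $0.0021$ at $\beta=0.144$. So $A=\log2$ has exactly one solution $\alpha_*$ in $[1/7,0.145]$, and $0.143<\alpha_*<0.144$.

For $0.145\le\beta\le1/6$, Lemma~\ref{l:right} with $N=6$ gives
\[
A(\tfrac17)-A(\beta)\ge\tfrac{10}3\cdot0.38\cdot\big(0.145-\tfrac17\big)>0.0027,
\]
so $A(\beta)<\log2$. For $1/6<\beta\le g$, Theorem~\ref{t:cut} gives $A(\beta)<A(1/6)<\log2$. For $g<\beta<1$, we have $A(\beta)=\log(1+\beta)<\log2$.

It remains to identify~$\alpha_*$. The sign of $\varphi_w'$ is $(-1)^{|w|}$. So Lemma~\ref{l:fibers}(1) reads $u=\sum_w\varphi_w'/(1+\varphi_w)$ on $(0,1]$, the sum being over $w\in\{1,\dots,6\}^*$. Thus $\int_0^xu=\log U(x)$. Proposition~\ref{p:A} and \eqref{e:branch} give $A(\beta)=\sum_{k=1}^6\log U(1/k)-5\log U(\beta)$ for $1/7\le\beta\le0.145$, and the equation for $\alpha_*$ follows.
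\end{proof}

\section{The modulus of continuity of the primitive}\label{s:modulus}

We return to the notation of Section~\ref{s:primitive}. From now on, $n$ is large, $\ell:=\log n$, and all implied constants are absolute.

\begin{Lem}\label{l:max}
We have $Y(0)=O(1/n)$ and $\max Y=\ell+O(1)$.
\end{Lem}

\begin{proof}
On $[1/n,1/2]$ we have $H(x)=\ell+\log x+O(1)$. So $Y=O(\ell)$ by Lemma~\ref{l:positive}. The interval $(1/n,\beta)$ contains at most one point $1/k$, and \eqref{e:main} gives $Y(0)=K(\beta)\le H(\beta)+O(\ell/n^2)=O(1/n)$.

Put $\Delta=Y-\ell$. For $1/n\le x\le1/2$, equation \eqref{e:main} becomes
\begin{equation}\label{e:Delta}
K(x)-\ell=\log x+O(1)+x^2\Delta(Gx)-\int_{1/n}^x2t\,\Delta(Gt)\,dt.
\end{equation}
Let $\|\Delta\|$ be the norm in $L^1[0,1]$. Then $\int_0^{1/2}|\Delta\circ G|\le\frac23\|\Delta\|$. Moreover, $x^2\le\frac14$ and $2t(\frac12-t)\le\frac18$. Integrating \eqref{e:Delta} and using Lemma~\ref{l:fold}, we obtain
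\[
\|\Delta\|\le2\int_0^{1/2}|K-\ell|\,dx+O(1)\le2\big(\tfrac14+\tfrac18\big)\tfrac23\,\|\Delta\|+O(1)=\tfrac12\|\Delta\|+O(1).
\]
Thus $\|\Delta\|=O(1)$, and $\max Y\ge\ell-O(1)$. Now \eqref{e:Delta} gives $\max\Delta\le\frac14\max\{\max\Delta,0\}+O(1)$, which is the upper bound.
\end{proof}

Let $\Phi(t):=\sqrt{1+2t}-1$ for $t\ge0$. This function is increasing and concave, with
\[
t-\tfrac12t^2\le\Phi(t)\le\min\big\{t-\tfrac12t^2+\tfrac12t^3,\ \sqrt{2t}\,\big\}.
\]
There is a constant $c\in(0,1)$ such that, for $t\ge0$ and $0<W\le1/2$,
\begin{align}
\Phi(t)-\log(1+t)&\ge c\min\{t^3,\sqrt t\,\},\label{e:Phi1}\\
\Phi(t)-W\Phi(t/W)&\ge c\min\{t^2/W,\ t,\ \sqrt t\,\}.\label{e:Phi2}
\end{align}
Indeed, the left side of \eqref{e:Phi1} is strictly increasing, and is asymptotic to $t^3/6$ at $0$ and to $\sqrt{2t}$ at infinity. The left side of \eqref{e:Phi2} is $t\,(\psi(t)-\psi(t/W))$, where $\psi(t)=2/(1+\sqrt{1+2t})$. The derivative of $\psi$ is negative and bounded away from $0$ on $[0,2]$. So $\psi(t)-\psi(t/W)$ is at least a constant times $t/W$ if $t\le W$, and at least a constant if $W\le t\le1$. For $t\ge1$, it is at least $\psi(t)-\psi(2t)$, which is of order $1/\sqrt t$.

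\begin{Prop}\label{p:modulus}
Let $I\subset[0,1]$ be an interval, and let $\omega$ be monotone on $I$ with $0\le\omega\le W$. Then
\[
\Big|\int_IE\,\omega\Big|\le W\bigg(\Phi\Big(\frac nW\int_I\omega\Big)+\frac{\ell+O(1)}{n^2}\bigg).
\]
\end{Prop}

\begin{proof}
Define the \emph{defect} of an interval $[x_1,x_2]\subset[0,1/2]$ to be
\[
|K(x_2)-K(x_1)|-\Phi\big(n(x_2-x_1)\big).
\]
Let $\eta$ be the supremum of all defects; then $0\le\eta<\infty$. By Lemma~\ref{l:fold}, $Y$ is the composition of $K$ with a $1$-Lipschitz map. Hence $|\int_IE|\le\Phi(n|I|)+\eta$ for every interval $I\subset[0,1]$. Write $\omega=\int_0^W\one_{\{\omega>v\}}\,dv$. The sets $\{\omega>v\}$ are intervals, so Jensen's inequality gives
\begin{equation}\label{e:Jensen}
\Big|\int_IE\,\omega\Big|\le W\bigg(\Phi\Big(\frac nW\int_I\omega\Big)+\eta\bigg).
\end{equation}
It remains to prove that $\eta\le(\ell+O(1))/n^2$.

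On $(0,1/n)$ we have $K'=1$, while $\delta\mapsto\Phi(n\delta)$ has derivative at least $1$ on $[0,1/2]$. Removing the part of an interval that lies in $[0,1/n]$ therefore does not lower its defect, and we may assume that $x_1\ge1/n$. Put
\[
\delta=x_2-x_1,\quad t=n\delta,\quad\lambda=nx_1\ge1,\quad\kappa=1+\max Y=\ell+O(1),\quad\varepsilon=\frac{40}{c^2\ell}\,.
\]
In \eqref{e:main}, we have $0\le a-2\le1/x-2$, $Y(0)\le1$ and $\sum_{x_1<1/k<x_2}k^{-2}\le x_2^2+\delta$. Thus
\begin{equation}\label{e:B1}
|K(x_2)-K(x_1)|\le\log(1+t/\lambda)+\kappa\,x_2^2.
\end{equation}
Note that $nx_2=\lambda+t$. We distinguish three cases.

\smallskip
\emph{Case 1: $\lambda+t\le1+\varepsilon$.} By \eqref{e:Phi1} and \eqref{e:B1}, the defect is at most $\kappa(1+\varepsilon)^2/n^2=(\ell+O(1))/n^2$.

\smallskip
\emph{Case 2: $\lambda+t>1+\varepsilon$ and $\delta\ge x_1^2$.} Here $x_2^2\le2x_1^2+2\delta^2\le3t/n$. By \eqref{e:B1}, the defect is nonpositive provided that
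\[
\Phi(t)-\log(1+t/\lambda)\ge3\kappa t/n.
\]
If $t\ge\varepsilon/2$, then \eqref{e:Phi1} and $t\le n$ show that the left side is at least $ct\min\{\varepsilon^2/4,n^{-1/2}\}$. If $t<\varepsilon/2$, then $\lambda>1+\varepsilon/2$, and the left side is at least
\[
\log(1+t)-\log(1+t/\lambda)\ge\frac{t\,(1-1/\lambda)}{1+t}\ge\frac{\varepsilon t}6\,.
\]
Both bounds suffice for large~$n$.

\smallskip
\emph{Case 3: $\lambda+t>1+\varepsilon$ and $\delta<x_1^2$.} The interval contains no whole cylinder, so it meets at most two. On each of the two parts, substitute $x=1/(k+s)$ and apply \eqref{e:Jensen} with the bound $(k+s)^{-2}\le x_2^2$. Put $W=2x_2^2\le1/2$. By the concavity of $\Phi$,
\[
\Big|\int_{x_1}^{x_2}E\circ G\,dx\Big|\le W\Phi(t/W)+W\eta.
\]
Since $0\le\int_{x_1}^{x_2}(a-2)\,dx\le t/\lambda$, the defect is at most $B+\eta/2$, where
\[
B:=t/\lambda+W\Phi(t/W)-\Phi(t).
\]
We show that $B\le\ell/(4n^2)$, using $t<\lambda^2/n$ and $W\le5\lambda^2/n^2$.

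If $\lambda\le1/c$, then $t=O(1/n)$ and $\lambda\ge1+\varepsilon/2$. Hence $\Phi(t)-t/\lambda\ge\varepsilon t/4$, and
\[
B\le\sqrt{2Wt}-\frac{\varepsilon t}4\le\frac{2W}\varepsilon\le\frac{10}{c^2\varepsilon n^2}=\frac\ell{4n^2}\,.
\]
If $\lambda>1/c$, then \eqref{e:Phi2} bounds $B$ by the largest of the three numbers
\[
\frac t\lambda-\frac{ct^2}W\le\frac W{4c\lambda^2}=O(n^{-2}),\qquad\frac t\lambda-ct\le0,\qquad\frac t\lambda-c\sqrt t\le\big(n^{-1/2}-c\big)\sqrt t\le0.
\]

\smallskip
Altogether, $\eta\le\max\{(\ell+O(1))/n^2,\ \ell/(4n^2)+\eta/2\}$. This proves the proposition.
\end{proof}

\section{The size of the level sets}\label{s:level}

In this section, $N$ is large and $\frac1{N+1}\le\alpha<\beta\le\frac1N$. Then $N+1\le n\le N+2$, and we may replace $\ell$ by $\log N$ in the results of Section~\ref{s:modulus}. We write $\ell=\log N$ and
\[
\beta-\alpha=m/N^4.
\]
By Lemma~\ref{l:fibers}, the intervals $I_y$ of Proposition~\ref{p:compare} have the following property:
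\begin{equation}\label{e:fibers}
\begin{gathered}
I_y=[\alpha,\beta]\ \text{ for $y$ in a set of measure }\tfrac12+O(N^{-2}),\\
\text{and $I_y$ is empty for all other $y$ outside a set of measure }O(N^{-2}).
\end{gathered}
\end{equation}

\begin{Lem}\label{l:upper}
If $m\le\ell$, then
\[
A(\alpha)-A(\beta)\ge\frac{m^2/2-4m-\ell-O(1)}{2N^4}\,.
\]
\end{Lem}

\begin{proof}
Let $I\subset[\alpha,\beta]$ be an interval of length $m'/N^4$. Fix $y$, and put $\omega(s)=(N+s+y)^{-2}$ and $W=\omega(0)$. Then
\[
\delta:=\frac1W\int_{G(I)}\omega\,ds=\frac1W\int_I\frac{dx}{(1+xy)^2}=\frac{m'}{N^2}\big(1+O(1/N)\big).
\]
By \eqref{e:J}, Proposition~\ref{p:modulus} and the cubic upper bound for $\Phi$,
\begin{align*}
J_\beta(I,y)&\ge W\Big((N-2)\delta-n\delta+\frac{n^2\delta^2}2-\frac{n^3\delta^3}2-\frac{\ell+O(1)}{n^2}\Big)\\
&\ge\frac{m'^2/2-4m'-\ell-O(1)}{N^4}\,.
\end{align*}
Apply this to $I=I_y$, and integrate over $y$ using \eqref{e:fibers}.
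\end{proof}

This estimate is essentially attained just to the left of the rational number $[0;N,N]$.

\begin{Lem}\label{l:lower}
Let $\beta=N/(N^2+1)$ and $m\le2\sqrt\ell$. Then
\[
A(\alpha)-A(\beta)=\frac{m^2/2-Y(G^2\alpha)+O(m+1)}{2N^4}\,.
\]
\end{Lem}

\begin{proof}
Let $x=\beta-m'/N^4$ with $0<m'\le m$. Then $s:=Gx=1/N+m'N^{-2}(1+O(1/N))$. Since $1/N>\beta$, we have $E=j$ on $[1/N,s]$. On this interval, $N-a(\sigma)=N^2(\sigma-1/N)+O(1)$.

Apply \eqref{e:main} to $[1/N,s]$. We have $Y(G^+(1/N))=Y(1)=0$ and $s^2=N^{-2}+O(m'/N^3)$. By Lemma~\ref{l:max}, both the sum over $k$ multiplied by $Y(0)$ and the last integral are $o(N^{-2})$. Therefore
\[
V(s):=\int_{1/N}^s(N-2-E)\,d\sigma=\frac{m'^2/2-Y(Gs)+O(m'+1)}{N^2}\,.
\]
In particular, $V=O(\ell/N^2)$ throughout. With $\omega(\sigma)=(N+\sigma+y)^{-2}$, equation \eqref{e:J} gives
\[
J_\beta([x,\beta],y)=V(s)\,\omega(s)+\int_{1/N}^sV\,|\omega'|\,d\sigma=\frac{m'^2/2-Y(G^2x)+O(m'+1)}{N^4}\,.
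\]
Now use Proposition~\ref{p:compare} and \eqref{e:fibers}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:level}}]
By Lemma~\ref{l:upper}, there is a constant $C_1$ such that $A(\alpha)>A(\beta)$ whenever $\sqrt{2\ell}+C_1\le m\le\ell$. The same inequality holds for $m>\ell$, as we see by cutting $[\alpha,\beta]$ into pieces with lengths between $\ell/(2N^4)$ and $\ell/N^4$. This gives the upper bound for the diameter. Since $m^2/2-4m\ge-8$, we also obtain
\begin{equation}\label{e:drop}
A(\beta)-A(\alpha)\le\frac{\ell+O(1)}{2N^4}
\end{equation}
for all $\alpha<\beta$ in $[1/(N+1),1/N]$.

For the lower bounds, let $\beta=N/(N^2+1)$. By Lemma~\ref{l:max}, there is $\tau\in(0,1)$ with $Y(\tau)=\ell+O(1)$. For integers $1\le i\le\sqrt{2\ell}$, put
\[
\alpha_i:=\cfrac1{N+\cfrac1{N-i+\tau}}\,.
\]
Then $\alpha_i<\beta$, $N^4(\beta-\alpha_i)=i+O(1)$ and $G^2\alpha_i=\tau$. Lemma~\ref{l:lower} gives
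\[
A(\alpha_i)-A(\beta)=\frac{i^2/2-\ell+O(i)}{2N^4}\,.
\]
Taking $i=1$ shows that \eqref{e:drop} is attained. By Proposition~\ref{p:A}, both values of $A$ are $\frac12\ell+O(1)$. Hence
\[
\max\big(h(\alpha)-h(\beta)\big)=\frac{\pi^2}6\cdot\frac{\ell+O(1)}{2N^4}\cdot\frac4{(\ell+O(1))^2}\,,
\]
which is the second formula of the theorem.

Next take $i=\lfloor\sqrt{2\ell}\rfloor-C_2$, where $C_2$ is a sufficiently large fixed integer. Then $A(\alpha_i)<A(\beta)$, whereas $A(1/(N+1))>A(\beta)$ by Theorem~\ref{t:cut}. By continuity, some $\alpha\in(1/(N+1),\alpha_i)$ has $A(\alpha)=A(\beta)$. For this $\alpha$ we have $N^4(\beta-\alpha)\ge\sqrt{2\ell}-O(1)$, which proves the first formula.

Finally, suppose that $0<\alpha<\beta\le g$ and $h(\alpha)\ge h(\beta)$. If $\alpha$ is small, then Theorem~\ref{t:cut} puts $\alpha$ and $\beta$ in the same interval $(1/(N+1),1/N)$, with $N$ large. By the first paragraph,
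\[
\beta-\alpha<\frac{\sqrt{2\log N}+C_1}{N^4}=\alpha^4\Big(\sqrt{2\log(1/\alpha)}+O(1)\Big).
\]
The remaining $\alpha$ are bounded away from $0$, and are covered by enlarging~$C$.
\end{proof}

\section{Open questions}

We have located the level sets and found the size of the largest ones, but we have not described the inner structure of each level set. The following problems remain.

\begin{itemize}
\item Can a level set that contains no interval be uncountable? Can it have positive Hausdorff dimension?
\item Determine all rational numbers that can replace $1/N$ in Theorem~\ref{t:cut}.
\item Does the proportion of values in $[h(\frac1{N+1}),h(\frac1N)]$ that are taken exactly once converge as $N\to\infty$?
\item Is $\alpha_*$ transcendental?
\end{itemize}

\end{document}
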